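\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ge}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ov}{\mathrm{over}}
\newcommand{\un}{\mathrm{under}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{\itshape Theorem}[section]
\newtheorem{lem}[thm]{\itshape Lemma}
\newtheorem{cor}[thm]{\itshape Corollary}

\begin{document}
\title{A Short Proof of Goussarov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goussarov's theorem that an invariant of long
knots of degree $n$, with values in any abelian group, is a sum over the
subdiagrams of the Gauss diagram with at most $n$ arrows. The theorem is
stated for tangles and proved by a single induction on $n$. A crossing
is pulled out of the tangle, and the jump of the invariant at this
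crossing becomes an invariant of lower degree of what is left. The
induction gives a recursive formula for the coefficients.
\end{abstract}

\maketitle

\section{Gauss Diagram Formulas}

In 1994 Polyak and Viro \cite{PV} asked whether every finite type knot
invariant can be computed by counting subdiagrams of a Gauss diagram.
Goussarov showed that it can, and his proof appeared in the joint paper
\cite{GPV}. We show that once the statement is extended to tangles with
arbitrarily placed ends, it follows directly by induction on the degree.

\subsection{Tangles and Their Gauss Diagrams}\label{sT}
Let $\Delta$ be the closed unit disk in the plane. A {\it pattern\/} is a
sequence $p=(a_1,b_1,\dots,a_m,b_m)$ of distinct points of
$\partial\Delta$. Let $J\subset\R$ be a union of disjoint closed segments
$J_1,\dots,J_m$, numbered in increasing order. A {\it tangle\/} with
pattern $p$ is a smooth embedding $J\to\Delta\times\R$ such that the
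$i$-th {\it strand,\/} the image of $J_i$, runs from the line
$a_i\times\R$ to the line $b_i\times\R$. The strands meet the boundary
only at their ends, and transversally. Isotopies are taken in this class
of embeddings, so the ends may slide vertically. There are no closed
components.

A tangle is presented by a {\it diagram\/} $T$, its generic projection to
$\Delta$ with overpasses and underpasses marked. A crossing has sign $+1$
if the overpass goes from the left side of the underpass to its right
side, and sign $-1$ otherwise.

A {\it Gauss diagram\/} is a finite set of signed arrows with distinct
endpoints in the interior of $J$, considered up to orientation preserving
homeomorphisms of the segments. The Gauss diagram $D_T$ of $T$ has one
arrow for each crossing. The arrow carries the sign of the crossing, its
tail is the preimage on the overpass, and its head is the preimage on the
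underpass. We use the same letter for a crossing and its arrow. A general
Gauss diagram need not come from a tangle.

A {\it subdiagram\/} $A\subset D$ is a subset of the arrows of $D$, and
$|A|$ is the number of its arrows. Sums over subdiagrams run over all
subsets, whether or not some of them are isomorphic.

\subsection{Finite Type Invariants}
Let $G$ be an abelian group and $\nu$ a $G$-valued isotopy invariant of
tangles with pattern $p$. Write $s_YT$ for the result of switching a set
$Y$ of crossings of $T$. The invariant has {\it degree at most\/} $n$ if
\begin{equation}\label{eqDEG}
\sum_{Y\subset X}(-1)^{|Y|}\nu(s_YT)=0
\end{equation}
for every diagram $T$ and every set $X$ of $n+1$ of its crossings. We
allow $n=-1$, in which case \eqref{eqDEG} says that $\nu=0$. For long
knots the definition is the same.

\subsection{The Theorem}
The statement which lends itself to induction is the following.

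\begin{thm}\label{MT}
Let $p$ be a pattern and $\nu$ a $G$-valued invariant of degree at most
$n$ of tangles with pattern $p$. There is a $G$-valued function $\pi$ on
Gauss diagrams such that $\pi(A)=0$ whenever $|A|>n$, and
\begin{equation}\label{eqMAIN}
\nu(T)=\sum_{A\subset D_T}\pi(A)
\end{equation}
for every tangle diagram $T$ with pattern $p$.
\end{thm}

Take the pattern $((-1,0),(1,0))$. Adding two rays to a tangle diagram
with this pattern gives a long knot diagram with the same crossings and
the same arrows. Isotopic tangles give isotopic long knots, and up to
rescaling every long knot diagram arises in this way. Hence Theorem
\ref{MT} contains Goussarov's theorem \cite[Section 3.3]{GPV}:

\begin{cor}[Goussarov]\label{GT}
Every $G$-valued invariant of long knots of degree at most $n$ is given
by \eqref{eqMAIN}, for a function $\pi$ which is zero on diagrams with
more than $n$ arrows.
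\end{cor}

In the notation of \cite{GPV}, one extends $\pi$ linearly and writes
\eqref{eqMAIN} as $\nu=\pi\circ I$. For $G=\Z$ this is the Gauss diagram
formula $\nu=\langle\sum_A\pi(A)A,\,\cdot\,\rangle$. The last sum is over
the finitely many isomorphism classes of diagrams with at most $n$ arrows.

\subsection{Earlier Proofs}
The proof in \cite{GPV} works with virtual diagrams having double points.
A rewriting operator $P$ reduces them to a normal form, and this extends
$\nu$ to nonrealizable diagrams. The function $\pi$ is obtained from the
extension by inclusion and exclusion. To see that $\pi$ vanishes on large
diagrams, one constructs a second operator $Q$ and proves that it
preserves $\pi$. Both rewriting processes must be shown to terminate.
Roukema \cite{R} simplified this argument by using trees and extended it
to pure tangles, keeping the extension of $\nu$ and both operators. A
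textbook account of the theorem is in \cite[Chapter 13]{CDM}, and recent
uses of it are in \cite{BBHS} and \cite{SS}.

The geometric ingredients below come from this earlier work. Computing an
invariant from its jumps on the way to a descending diagram is the
standard method, which goes back to Vassiliev \cite{V}. The isotopy of
Section \ref{sPULL} is an iteration of the move by which a crossing is
passed across a double point in \cite{GPV}; in \cite{R} this move is
already applied along a whole arc. Our induction is parallel to the one by
which Bar-Natan \cite{BN} bounded the growth of a finite type invariant in
terms of the number of crossings.

The new step is to pull the crossing all the way out of the disk and to
apply the theorem itself, in lower degree, to the tangle that remains.
This removes the need for a normal form of singular knots, for an
extension of $\nu$, for inclusion and exclusion, and for both rewriting
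processes. No result of the papers just cited is used in the proof.

\section{Proof of the Theorem}

\subsection{Scheme of the Proof}
The value $\nu(T)$ is a constant plus a sum of jumps, one for each
crossing $c$ which must be switched to make $T$ descending. The jump at
$c$ is the value of an invariant of degree at most $n-1$ on a tangle with
one more strand. By induction it is a sum over sets of at most $n-1$
crossings of this tangle. Each of these crossings comes from a single
crossing of $T$. So each summand involves at most $n$ crossings of $T$,
including $c$.

\subsection{Descending Diagrams}
Call an arrow, or the corresponding crossing, {\it bad\/} if its head
precedes its tail in $J$. A diagram without bad crossings is
{\it descending.}

\begin{lem}\label{lemDESC}
All descending tangle diagrams with pattern $p$ present isotopic tangles.
\end{lem}

\begin{proof}
A descending diagram with underlying immersion $f:J\to\Delta$ presents
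the tangle $t\mapsto(f(t),-t)$. Two such tangles are connected by the maps
$$t\mapsto\bigl((1-s)f_0(t)+sf_1(t),\,-t\bigr),\qquad 0\le s\le1.$$
These are embeddings because of the last coordinate, and they are tangles
with pattern $p$ because $\Delta$ is convex.
\end{proof}

Denote by $\nu_0$ the common value of $\nu$ on descending diagrams.

\subsection{Pulling a Crossing Out of the Disk}\label{sPULL}
Let $c$ be a bad crossing of $T$ with sign $\Ge$, underpass on the $i$-th
strand and overpass on the $j$-th. Call $\tau=\tau(c)=(i,j,\Ge)$ the
{\it type\/} of $c$. Let $\alpha$ be the part of the $i$-th strand from
$a_i$ to the underpass of $c$. Since $c$ is bad, its overpass does not
belong to $\alpha$.

Cut the $j$-th strand at the overpass of $c$. Lead the two loose ends to
$\partial\Delta$ along two parallel copies of $\alpha$, one on each side,
which pass over and under exactly where $\alpha$ does. The first piece of
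the $j$-th strand now ends with a copy $\alpha^-$ directed against
$\alpha$. The second piece begins with a copy $\alpha^+$ directed along
$\alpha$. Give these pieces the numbers $j$ and $j+1$, and shift the later
numbers by one. Denote the resulting diagram by $T|c$; see Figure
\ref{fig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.8,thick,>=stealth]
\draw[gray] (0,-1.3)--(0,1.3);
\draw (0,0)--(1.85,0) (2.15,0)--(3.85,0);
\draw[->] (4.15,0)--(5,0);
\draw (2,-1.2)--(2,1.2);
\draw[->] (4,1.2)--(4,-1.2);
\node[left] at (0,0) {$a_i$};
\node[above] at (1,0) {$\alpha$};
\node[above right] at (2,0) {$d$};
\node[above right] at (4,0) {$c$};
\begin{scope}[xshift=8cm]
\draw[gray] (-1.2,-1.3)--(-1.2,1.3);
\draw[gray,dashed] (0,-1.3)--(0,1.3);
\draw (-1.2,0)--(-.75,0) (-.45,0)--(1.85,0);
\draw[->] (2.15,0)--(5,0);
\draw (2,-1.2)--(2,1.2);
\draw[rounded corners] (4,1.2)--(4,.4)--(2.15,.4);
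\draw (1.85,.4)--(-.2,.4) arc (90:270:.4) --(1.85,-.4);
\draw[rounded corners,->] (2.15,-.4)--(4,-.4)--(4,-1.2);
\node[above] at (1,.4) {$\alpha^-$};
\node[below] at (1,-.4) {$\alpha^+$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams $T$ and $(T|c)^{\ov}$ for $\Ge=+1$. The part to the
right of the dashed line is $T|c$.}
\label{fig}
\end{figure}

The pattern of $T|c$ has two new points, adjacent to $a_i$. The end of
$\alpha^-$ is on the left side of $\alpha$ if $\Ge=+1$ and on the right
side if $\Ge=-1$. Fix the positions of the two points near each $a_i$ once
and for all. Then the new pattern depends only on $p$ and $\tau$, and we
denote it by $p_\tau$.

Now let $S$ be any diagram with pattern $p_\tau$. Attach a collar to
$\Delta$ and prolong the old ends radially across it. Join the two new
ends by a short arc in the collar which crosses the prolongation at $a_i$
once, either over or under. After rescaling we get two diagrams $S^{\ov}$
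and $S^{\un}$ with pattern $p$. Put
$$\nu_\tau(S)=\nu(S^{\ov})-\nu(S^{\un}).$$

\begin{lem}\label{lemJUMP}
If $\nu$ has degree at most $n$, where $n\ge0$, then $\nu_\tau$ is an
invariant of degree at most $n-1$. For every bad crossing $c$ of $T$ of
type $\tau$,
$$\nu(T)-\nu(s_cT)=\nu_\tau(T|c).$$
\end{lem}

\begin{proof}
An isotopy of $S$ extends over the collar, so $\nu_\tau$ is an invariant.
The sum \eqref{eqDEG} for $\nu_\tau$ and $n$ crossings of $S$ is the sum
\eqref{eqDEG} for $\nu$ and $n+1$ crossings of $S^{\ov}$, the extra one
being in the collar. Hence it is zero.

It remains to show that $T$ is isotopic to $(T|c)^{\ov}$ and $s_cT$ to
$(T|c)^{\un}$. Lift $T$ to space, but let the two branches at $c$ meet,
horizontally and at a right angle. The lift of $\alpha$ is an embedded
arc, even if its projection crosses itself. Prolong it slightly past $c$
and take a thin solid tube around it. The strands meet the tube only in
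its core and in the horizontal diameter of the cross-section at $c$.
Replacing this diameter by the upper or the lower half of the boundary of
the cross-section gives $T$ or $s_cT$, respectively. Slide this
semicircle along the upper, respectively lower, half of the surface of the
tube until it is close to the beginning of $\alpha$. It trails two arcs
along the two sides of the tube, and these project to $\alpha^-$ and
$\alpha^+$. The results are $(T|c)^{\ov}$ and $(T|c)^{\un}$.
\end{proof}

\subsection{The Same Operation on Gauss Diagrams}\label{sGAUSS}
Let $D$ be any Gauss diagram and $c$ a bad arrow of type $(i,j,\Ge)$. Let
$\alpha$ be the part of $J_i$ preceding the head of $c$. Define $D|c$ by
three rules.

\begin{enumerate}
\item Erase $c$ and cut $J_j$ at its tail. Attach a reversed copy
$\alpha^-$ of $\alpha$ to the end of the first piece, and a copy
$\alpha^+$ to the beginning of the second. A point of $\alpha$ now has
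three {\it copies,\/} on $\alpha^-$, $\alpha$ and $\alpha^+$. Any other
point is its own only copy. Put $o(w)=-1$ for $w\in\alpha^-$ and $o(w)=1$
elsewhere.
\item Replace each arrow $d\ne c$, of sign $\delta$, by its
{\it children\/}: one arrow from each copy $u$ of its tail to each copy
$v$ of its head, with sign $\delta\,o(u)\,o(v)$. There are one, three or
nine of them, and $d$ is called their {\it parent.}
\item If three children of $d$ share an endpoint $w$, their other ends lie
on $\alpha^-$, $\alpha$, $\alpha^+$. Move the three coinciding endpoints
slightly apart. Put them in this order if they are tails and
$\delta\,o(w)=\Ge$, or if they are heads and $\delta\,o(w)=-\Ge$.
Otherwise put them in the reverse order.
\end{enumerate}

\begin{lem}\label{lemREAL}
The Gauss diagram of $T|c$ is $D_T|c$.
\end{lem}

\begin{proof}
Every crossing of $T|c$ lies near a crossing $d\ne c$ of $T$, where each
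branch belonging to $\alpha$ has been tripled. Only $\alpha^-$ has its
direction reversed. This gives rules (1) and (2). The branch through $w$
crosses $\alpha$ with sign $\delta\,o(w)$. It meets $\alpha^-$ first
exactly when it approaches $\alpha$ from the same side as the overpass of
$c$ does. This means that its sign is $\Ge$ if it passes over $\alpha$,
and $-\Ge$ if it passes under. This is rule (3).
\end{proof}

To {\it switch\/} an arrow is to reverse its direction and its sign. Let
$D^c$ be obtained from $D$ by first switching all bad arrows whose heads
precede the head of $c$, and then applying rules (1)--(3). Each arrow of
$D^c$ has a single parent among the arrows of $D$ other than $c$.

\begin{lem}\label{lemSUB}
If $c\in A\subset D$, then $A^c$ is the subdiagram of $D^c$ formed by the
arrows whose parents belong to $A$.
\end{lem}

\begin{proof}
Rule (1) involves only $c$. The decision to switch an arrow $d$, and
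rules (2) and (3) for $d$, involve only $c$ and $d$. Thus erasing $d$ from
$D$ erases its children and changes nothing else.
\end{proof}

\subsection{The Construction of $\pi$}
We prove Theorem \ref{MT} by induction on $n$, for all patterns at once.
For $n=-1$ take $\pi=0$. Let $n\ge0$. By Lemma \ref{lemJUMP} and the
induction hypothesis, each $\nu_\tau$ is given by \eqref{eqMAIN} with a
function $\pi_\tau$ which vanishes on diagrams with more than $n-1$ arrows.

Let $T$ be a diagram with pattern $p$, and put $D=D_T$. List the bad
crossings $c_1,\dots,c_k$ in the order of their heads. Let $T_r$ be $T$
with the first $r$ of them switched, so that $T_0=T$ and $T_k$ is
descending. By Lemma \ref{lemJUMP},
$$\nu(T_{r-1})-\nu(T_r)=\nu_{\tau(c_r)}(T_{r-1}|c_r).$$
By Lemma \ref{lemREAL}, the Gauss diagram of $T_{r-1}|c_r$ is $D^{c_r}$.
Summing over $r$ and using Lemma \ref{lemDESC}, we get
\begin{equation}\label{eqSUM}
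\nu(T)=\nu_0+\sum_{\text{bad }c\in D}\ \sum_{B\subset D^c}\pi_{\tau(c)}(B).
\end{equation}

It remains to collect terms. Define the {\it support\/} of a pair $(c,B)$
to be the subdiagram formed by $c$ and the parents of the arrows of $B$.
Put $\pi(\varnothing)=\nu_0$, and for a nonempty Gauss diagram $A$ put
\begin{equation}\label{eqPI}
\pi(A)=\sum_{\text{bad }c\in A}\
\sum_{\substack{B\subset A^c\\ \operatorname{supp}(c,B)=A}}\pi_{\tau(c)}(B).
\end{equation}
This definition refers only to $A$. For nonempty $A\subset D$, Lemma
\ref{lemSUB} shows that the terms of \eqref{eqSUM} with support $A$ are
exactly the terms of \eqref{eqPI}. Hence \eqref{eqSUM} reads
$\nu(T)=\sum_{A\subset D}\pi(A)$.

Finally, each arrow of $B$ has just one parent, so $|B|\ge|A|-1$ in every
term of \eqref{eqPI}. If $|A|>n$, then $|B|>n-1$ and all the terms vanish.
Theorem \ref{MT} and Corollary \ref{GT} are proved.\qed

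\section{An Example in Degree Two}

\subsection{The Jump}
To illustrate \eqref{eqPI}, let $\nu$ be the coefficient of $z^2$ in the
Conway polynomial of a long knot. Then $\nu_0=0$. The Conway skein
relation gives $\nu(K_+)-\nu(K_-)=\lk(K_0)$, where $K_0$ is the
two-component link obtained by smoothing the crossing.

The types are $\tau=(1,1,\Ge)$. The crossing in the collar of $S^{\ov}$
has sign $\Ge$, and smoothing it closes up the first strand of $S$. So
$\nu_\tau(S)$ is $\Ge$ times the sum of the signs of the arrows going from
the second segment to the first. We may therefore take
$\pi_\tau(B)=\Ge\delta$ if $B$ is a single such arrow of sign $\delta$, and
$\pi_\tau(B)=0$ otherwise.

\subsection{The Formula}
With this choice, \eqref{eqPI} can be nonzero only if $A$ has two arrows.
Let $c$ be a bad one, and let $d$ be the other, taken after the switch if
there is one. We count, with signs, the children of $d$ which go from the
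second segment to the first. If the head of $d$ is on $\alpha$, the
children with heads on $\alpha$ and $\alpha^-$ cancel. Otherwise there is
such a child exactly when the head of $d$ lies between the endpoints of
$c$ and the tail does not. In that case the child is unique and has the
sign of $d$.

Thus the arrows of $A$ must be interlaced. Number their endpoints
$1,2,3,4$ along the line. Let $d_1$ join $1$ and $3$, let $d_2$ join $2$
and $4$, and let $\Ge_1,\Ge_2$ be their signs. If both are bad, then
$c=d_1$ contributes $\Ge_1\Ge_2$ and $c=d_2$ contributes $-\Ge_1\Ge_2$. If
only $d_1$ is bad, it contributes $0$. If only $d_2$ is bad, it
contributes $\Ge_1\Ge_2$. Therefore
$$\nu(T)=\sum\Ge_1\Ge_2,$$
where the sum runs over the subdiagrams of $D_T$ of the form
$\{1\to3,\ 4\to2\}$. This is the Polyak--Viro formula of degree two; see
\cite{PV} and \cite[Section 3.2]{GPV}.

\begin{thebibliography}{9}

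\bibitem{BN} D.~Bar-Natan, {\it Polynomial invariants are polynomial},
Math. Res. Lett. {\bf 2} (1995), 239--246; arXiv:q-alg/9606025.

\bibitem{BBHS} D.~Bar-Natan, I.~Bar-Natan, I.~Halacheva and N.~Scherich,
{\it Computing finite type invariants efficiently}, arXiv:2408.15942.

\bibitem{CDM} S.~Chmutov, S.~Duzhin and J.~Mostovoy, {\it Introduction to
Vassiliev Knot Invariants}, Cambridge University Press, 2012;
arXiv:1103.5628.

\bibitem{GPV} M.~Goussarov, M.~Polyak and O.~Viro, {\it Finite type
invariants of classical and virtual knots}, Topology {\bf 39} (2000),
1045--1068; arXiv:math/9810073.

\bibitem{PV} M.~Polyak and O.~Viro, {\it Gauss diagram formulas for
Vassiliev invariants}, Internat. Math. Res. Notices (1994), no.~11,
445--453.

\bibitem{R} F.~Roukema, {\it Goussarov--Polyak--Viro combinatorial formulas
for finite type invariants}, arXiv:0711.4001.

\bibitem{SS} N.~Scherich and N.~Song, {\it Combinatorial
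Goussarov--Polyak--Viro formulas for the linking number and low degree
coefficients of the Conway polynomial}, arXiv:2609.20413.

\bibitem{V} V.~A.~Vassiliev, {\it Cohomology of knot spaces}, Theory of
Singularities and Its Applications, Adv. Soviet Math. {\bf 1}, Amer. Math.
Soc., 1990, 23--69.

\end{thebibliography}

\end{document}
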